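# A one-dimensional reduction of the mean-field synchronization model for weakly damped thermoacoustic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field thermoacoustic model represents a turbulent flame by Kuramoto oscillators coupled to an acoustic mode. Nakade *et al.* [arXiv:2502.13419] reduced it to $2n+4$ equations by fitting $n$ Lorentzians to the flame spectrum and imposing the Ott–Antonsen ansatz, and obtained its bifurcations numerically. We prove that, for weak acoustic damping $\alpha$, a single scalar equation suffices, with neither the fit nor the ansatz. The spectrum may be any smooth distribution, including an asymmetric or multimodal one. The residual of the scalar equation, integrated over all time, is $O(\alpha)$. Its equilibria are exactly the steady states of the continuum model, and it gives their nonlinear stability. Every solution with a regular initial phase distribution and a slowly varying initial envelope converges to incoherence or to a limit cycle. We deduce criteria for continuous, abrupt and secondary transitions. For the first-order form of the envelope equation, we obtain an explicit damping threshold and show that a restriction of this kind is necessary.

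> **A combustor can pass from low-amplitude noise to thermoacoustic instability gradually, in one jump, or through a small oscillation followed by a jump. A model that treats the flame as a population of phase oscillators reproduces these routes. Its existing reduction grows in dimension with the detail retained in the flame spectrum, and its bifurcation diagram must be computed anew for each spectrum. Such a diagram also leaves open whether irregular motions coexist with the computed branches. We show that, when the acoustic resonance is sharp, the oscillators follow the pressure amplitude closely enough for that amplitude to obey one equation. The equation determines the type of transition, the stable branches and the long-time behavior.**

## I. INTRODUCTION

Thermoacoustic instability develops when the unsteady heat release of a flame supplies more energy to an acoustic mode than the mode loses [1]. Its onset in a turbulent combustor can be continuous or abrupt [2], and a low-amplitude oscillation can itself give way to a much larger one [3]. A useful reduced model should tell us which of these will occur.

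Dutta *et al.* [4] modeled the flame as a set of Kuramoto oscillators. Singh *et al.* [5,6] coupled these oscillators to the acoustic field and took their natural frequencies from the heat release rate spectrum. Nakade *et al.* [3] approximated that spectrum by a sum of Lorentzians and applied the Ott–Antonsen (OA) ansatz [7]. They traced the fixed points of the resulting equations by continuation and tested them with the Jacobian.

Similar reductions exist for rational distributions [8], for rational approximations of other distributions [9] and, most recently, for data-driven Lorentzian mixtures [10]. In each, the number of equations increases with the number of poles. Oscillators that interact through a mechanical mode or an external medium have also been studied on the OA manifold [11–13]. Schwab *et al.* [12] wrote the self-consistency condition for a general distribution, and tested the stability of locked states numerically for a Lorentzian. Bressloff [13] used a slow–fast analysis in the Lorentzian case.

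For direct Kuramoto coupling, rigorous results include attraction to the OA manifold [14,15], local nonlinear stability of partially locked states [16], and global convergence at strong coupling with compactly supported frequencies [17]. We know of no earlier result that gives the global dynamics of the thermoacoustic model for a general spectrum.

We obtain such a result for weak damping. A separation of time scales does not by itself prove it, because drifting oscillators do not relax and oscillators at the edge of the locked band respond arbitrarily slowly. We overcome this by moving the average over frequencies into the complex plane, where the oscillator equation contracts hyperbolic distance. The lag of the flame is then bounded by the rate of change of the acoustic envelope. The bound vanishes on a limit cycle, so it yields exact convergence as well as an error estimate.

Section II sets up the model and states the reduction. Section III proves it, using estimates derived in the appendices. Section IV discusses the transitions, and Sec. V concludes.

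## II. APPROACH AND METHODS

### A. Governing equations for the acoustic field and the flame

We use the nondimensional model of Ref. [3]. The oscillator phases obey

$$\dot\theta_j=\omega_j+K\hat R\sin(\Phi-\theta_j),\tag{1}$$

where $\hat R$ and $\Phi$ are the normalized acoustic amplitude and phase. Let $z$ be the mean of $e^{i\theta_j}$ and put $W=\hat Re^{i\Phi}$. The acoustic equations, Eqs. (28) and (29) of Ref. [3], are together equivalent to

$$\ddot W+(2i+\alpha)\dot W+i\alpha W=i\alpha z.\tag{2}$$

With $U=KWe^{it}$, $Z=ze^{it}$ and $a=e^{i(t+\theta)}$, the model becomes

$$\ddot U+\alpha\dot U+U=i\alpha KZ,\tag{3}$$

$$\dot a=i(1+\omega)a+\tfrac12\left(U-\bar Ua^2\right).\tag{4}$$

As in Ref. [3], we take the continuum limit with frequency density $g(\omega)$. We write $g\in W^{j,1}$ when $g$ and its first $j$ derivatives are integrable, and assume $g\in W^{4,1}$.

Let $\mathcal P(\theta;a)$ be the Poisson kernel with first moment $a$, understood as a point mass when $|a|=1$. We fix a number $\Lambda\ge2$ and call the initial flame state *admissible* if

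$$f_0(\theta,\omega)=\big\langle g_\xi(\omega)\,\mathcal P(\theta;a_\xi(\omega))\big\rangle,\qquad \langle g_\xi\rangle=g,\qquad \big\langle\|g_\xi''\|_{L^1}\big\rangle\le\Lambda.\tag{5}$$

Here $\langle\cdot\rangle$ is an average over a label $\xi$, and $0\le g_\xi\in W^{2,1}$. Each $a_\xi$ is the boundary value of a function holomorphic in the upper half-plane with modulus at most one.

For large enough $\Lambda$, this class contains the OA states, which have a single label. Taking $a_\xi=e^{i\xi}$ shows that it also contains every density with two integrable derivatives in $\omega$, and every phase distribution that is independent of frequency.

The flow of Eq. (4) consists of Möbius maps of the unit disc [18]. The mean value property therefore gives

$$Z(t)=\Big\langle\int g_\xi(\omega)\,a_\xi(\omega,t)\,d\omega\Big\rangle,\tag{6}$$

where $a_\xi(\omega,t)$ solves Eq. (4) with initial value $a_\xi(\omega)$. Solutions exist uniquely by Picard iteration, and they are global because $|Z|\le1$.

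We also use Eq. (4) with $\omega$ replaced by $\zeta=\omega+iy$, $y>0$. Then

$$\frac{d}{dt}|a|^2=-2y|a|^2+\operatorname{Re}(\bar Ua)\,(1-|a|^2).\tag{7}$$

Hence the disc is invariant, and $a_\xi(\zeta,t)$ remains holomorphic in $\zeta$ and bounded by one.

### B. Exact Lorentzian representation of the frequency distribution

Averaging a bounded holomorphic function $\varphi$ against a Lorentzian evaluates it at one point of the upper half-plane. More generally, we say that a finite complex measure $\mu$ on that half-plane *represents* $g$ if

$$\int g(\omega)\varphi(\omega)\,d\omega=\int\varphi(\zeta)\,d\mu(\zeta)\tag{8}$$

for every such $\varphi$. We put $M_j=\int y^{-j}\,d|\mu|$. A Lorentzian mixture with weights $c_k$, centers $\omega_k$ and half-widths $\gamma_k$ is represented by point masses $c_k$ at $\omega_k+i\gamma_k$.

Every $g\in W^{4,1}$ has a representation, by a standard device for boundary values of holomorphic functions [19]. Let $I(y)=\int g(\omega)\varphi(\omega+iy)\,d\omega$. Integration by parts gives

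$$I^{(j)}(y)=(-i)^j\int g^{(j)}(\omega)\varphi(\omega+iy)\,d\omega .$$

Taylor's formula for $I(0)$ about $y=1$ is then Eq. (8) with

$$d\mu=\Big[\sum_{j=0}^3\frac{i^j}{j!}\,g^{(j)}(\omega)\,\delta(y-1)+\frac{y^3}{6}\,g^{(4)}(\omega)\,\mathbf 1_{0<y<1}\Big]d\omega\,dy.\tag{9}$$

This measure is carried by $0<y\le1$ and satisfies $M_0\le M_1\le M_2\le M_3\le\sum_{j=0}^4\|g^{(j)}\|_{L^1}$. We use it throughout, except in Theorem 2.

### C. Limit cycles

For $y>0$, $v\in\mathbb C$ and $b=|v|$, define

$$s(\zeta,b)=\sqrt{b^2-\zeta^2},\quad \operatorname{Re}s>0,\qquad p(\zeta,v)=\frac{v}{s-i\zeta}.$$

Then $\bar vp=s+i\zeta$ and $i\zeta p+\frac12(v-\bar vp^2)=0$. Multiplying the second identity by $\bar p$ and taking real parts gives $2y|p|^2=\operatorname{Re}(\bar vp)(1-|p|^2)$. Since $\operatorname{Re}(\bar vp)>0$ for $b>0$, we obtain

$$|p|<1,\qquad \operatorname{Re}s=y\,\frac{1+|p|^2}{1-|p|^2}\ge y.\tag{10}$$

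Differentiating the same identity gives

$$s\,dp=ip\,d\zeta+\tfrac12(dv-p^2d\bar v),\qquad \frac{|dp|}{1-|p|^2}\le\frac{|d\zeta|+|dv|}{2y}.\tag{11}$$

If $U=be^{i\sigma t}$ with $\sigma=1+\nu$, then $a=p(\zeta-\nu,U)$ solves Eq. (4). On the real axis this is the partially locked state, with the locked oscillators at their stable phases. It produces $Z=G(b,\nu)U$, where

$$G(b,\nu)=\int\frac{d\mu(\zeta)}{s(\zeta-\nu,b)-i(\zeta-\nu)}.$$

For $b>0$, Eq. (8) turns this into

$$G=\int_{-1}^1g(\nu+bx)\sqrt{1-x^2}\,dx+i\int_{-\infty}^{\infty}g(\nu+bx)\Big[x-\operatorname{sgn}(x)\sqrt{(x^2-1)_+}\Big]dx.\tag{12}$$

Differentiating under the $\mu$-integral and using Eq. (10) shows that $G$ is continuously differentiable in $(b^2,\nu)$, including at $b=0$, with

$$|bG|\le1,\quad |G|\le\tfrac12M_1,\quad |\partial_bG|,\ |\partial_\nu G|\le\tfrac12M_2,\quad |\partial_{b^2}G|\le\tfrac18M_3.\tag{13}$$

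Equation (3) is satisfied exactly when

$$KG(b,\sigma-1)=\sigma+i\,\frac{\sigma^2-1}{\alpha}.\tag{14}$$

This is a self-consistency condition of the familiar type [12,20,21], valid for every $\alpha$. Each pair $(b,\sigma)$ gives $K$ from the real part and then, if $\sigma\neq1$, $\alpha$ from the imaginary part. For a Lorentzian mixture, it describes the nontrivial fixed points of Ref. [3]. By a *steady state* we mean one of these limit cycles or the incoherent state $b=0$.

### D. The one-dimensional model

For small $\alpha$, we define $\sigma(b)=1+\nu(b)>0$ and $h(b)$ by

$$\sigma^2=1+\alpha K\operatorname{Im}G(b,\sigma-1),\qquad h(b)=\frac K\sigma\operatorname{Re}G(b,\sigma-1)-1.\tag{15}$$

By Eq. (13) and the contraction principle, $\sigma$ is unique. Moreover, $\nu$ and its derivatives with respect to $b$, $b^2$ and $K$ are $O(\alpha)$. By Eq. (14), the steady states are exactly the zeros of $bh(b)$.

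We measure the distance between initial conditions through $U(0)$, $\dot U(0)$ and the bounded-Lipschitz metric on $f_0$, which metrizes weak convergence. Write $b_\infty=\lim_{t\to\infty}K\hat R(t)$. A steady state $b_*$ is *asymptotically stable* if all sufficiently close initial conditions keep $K\hat R$ within any prescribed distance of $b_*$ and have $b_\infty=b_*$. It is *unstable* if there are arbitrarily close initial conditions with $b_\infty\ne b_*$. Both definitions refer to initial conditions covered by the theorem in question.

**Theorem 1.** *For each $\Lambda\ge2$ there are positive constants $\alpha_0$, $m_0$ and $C$, depending only on $\Lambda$, with the following property. Let $0<\alpha\le\alpha_0$, $0<K\le\Lambda$ and $\sum_{j=0}^4\|g^{(j)}\|_{L^1}\le\Lambda$. Let $f_0$ be admissible, $\hat R(0)\le\Lambda$, and $m:=K|\dot W(0)|\le m_0$.*

*(i) There is a Lipschitz function $b(t)\ge0$ such that $|K\hat R(t)-b(t)|\le C(\alpha+m)$ for all $t\ge0$, and*

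$$\dot b=\frac\alpha2\,b\,h(b)+\rho(t),\qquad \int_0^\infty|\rho|\,dt\le C(\alpha+m).\tag{16}$$

*(ii) The limit $b_\infty$ exists and is a zero of $bh(b)$. Moreover,*

$$\dot U-i\sigma(b_\infty)U\to0,\qquad Z-G(b_\infty,\nu(b_\infty))\,U\to0 .$$

*(iii) An isolated zero $b_*$ of $bh(b)$ is asymptotically stable if $h(b)$ has the sign of $b_*-b$ for all $b\ge0$, $b\ne b_*$, near $b_*$. Otherwise it is unstable.*

The condition on $m$ expresses the slow variation of the envelope on which the model is based. It excludes no physical acoustic initial state. The normalized acoustic variable is $\hat\eta=-\operatorname{Re}(We^{it})$, so any pair $(\hat\eta(0),\dot{\hat\eta}(0))$ can be represented with $\dot W(0)=0$.

Standard averaging also drops $\ddot W$ and $\alpha\dot W$ from Eq. (2), leaving

$$\dot W=\frac\alpha2(z-W).\tag{17}$$

For this version of the model we can make the constants explicit.

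**Theorem 2.** *Replace Eq. (2) by Eq. (17), and Eq. (15) by $\nu=\frac12\alpha K\operatorname{Im}G(b,\nu)$ and $h=K\operatorname{Re}G-1$. Suppose that $g\in W^{4,1}$ has a representing measure with*

$$\alpha KM_2<\tfrac43.\tag{18}$$

*Put $\chi=\alpha KM_2/4$. For every $\Lambda$, every admissible $f_0$ and every $W(0)$, the function $b=K\hat R$ satisfies $\dot b=\frac\alpha2bh(b)+\rho$ with*

$$\int_0^\infty|\rho|\,dt\le\frac{\chi\max\{b(0),K\}+4\alpha K\sqrt\Lambda}{1-3\chi},$$

*and conclusions (ii) and (iii) hold.*

Appendix C proves Theorem 2 and gives an example with $\alpha KM_2=200$ in which convergence fails.

## III. VALIDATION OF THE REDUCED-ORDER MODEL

We now prove Theorem 1. The letter $C$ denotes constants that depend only on $\Lambda$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are taken over a time interval $(0,T)$, and all constants are independent of $T$. We choose $m_0\le1$ first and then $\alpha_0$, so that every steady state has $m\le m_0/2$ and $\hat R<2$.

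### A. Co-rotating and counter-rotating components

For $\alpha\le1$, the impulse response of Eq. (3) and its derivative are bounded by $Ce^{-\alpha t/2}$. Since $|Z|\le1$, it follows that $|U|+|\dot U|\le C$ for all time. We write

$$U=v+w,\qquad \dot U=i\sigma(b)(v-w),\qquad b=|v|.\tag{19}$$

Equivalently, $2v=U-i\dot U/\sigma(|v|)$. For small $\alpha$, the right-hand side is a contraction in $v$. Thus $v$ and $w$ are well defined, bounded and continuously differentiable. On a limit cycle, $w=0$. Initially, $2\sigma w=\nu U+i(\dot U-iU)$ gives $|w(0)|\le C(\alpha+m)$.

Define

$$H=h(b)\,v,\qquad E=Z-G(b,\nu(b))\,v.$$

The bounded quantity $E$ is the departure of the flame from its steady response. Substituting Eq. (19) into Eq. (3) and using Eq. (15) gives the exact equations

$$\dot v=i\sigma v+Y,\qquad \dot w=-i\sigma w-Y,\tag{20}$$

$$2Y=\alpha H+\alpha(1+i\kappa)w+\frac{\alpha K}{\sigma}E-\frac{\dot\sigma}{\sigma}(v-w),\tag{21}$$

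where $\kappa=-K\operatorname{Im}G/\sigma$ is real and bounded. Since $|\dot b|\le|Y|$, we have $|\dot\sigma|\le C\alpha|Y|$. Hence

$$\Big|Y-\frac\alpha2H\Big|\le C\alpha\big(|w|+|E|+|Y|\big),\qquad |Y|\le C\alpha.\tag{22}$$

To estimate $E$, we put $P(\zeta,t)=p(\zeta-\nu(b(t)),v(t))$. Let $a^\circ(\zeta,t)$ solve Eq. (4), with the actual forcing $U(t)$, from the initial value $P(\zeta,0)$. By Eq. (8),

$$E=\int(a^\circ-P)\,d\mu+\varepsilon,\qquad \varepsilon(t):=Z(t)-\int g\,a^\circ\,d\omega.\tag{23}$$

The term $\varepsilon$ is the memory of the initial phases. Appendix A shows that

$$|\varepsilon(t)|\le2\min\{1,\Lambda/t^2\},\qquad \|E\|_1\le C\big(\|w\|_1+\|Y\|_1\big)+\|\varepsilon\|_1.\tag{24}$$

The component $w$ needs a separate argument, since it is only weakly damped and can resonate with the flame. Appendix B shows that this resonance adds damping, and that

$$\|w\|_\infty\le C(\alpha+m),\qquad \|w\|_1\le C\big(\alpha\|H\|_1+\|Y\|_1+J/\alpha\big),\tag{25}$$

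where

$$J=|w(0)|+\alpha|H(0)|+\alpha\int_0^\infty|\varepsilon|\,dt\le C(\alpha+m).$$

### B. Convergence

Let $S=\|w\|_1+\|E\|_1+\|Y\|_1$. Equations (24) and (25) give $S\le C(\alpha\|H\|_1+\|Y\|_1+J/\alpha)$. Equation (22) gives $\|Y\|_1\le\frac\alpha2\|H\|_1+C\alpha S$. For small $\alpha$, therefore,

$$S\le C\big(\alpha\|H\|_1+J/\alpha\big).\tag{26}$$

Where $b>0$, we have $\dot b=\operatorname{Re}(\bar vY)/b$, and $\dot b=0$ almost everywhere on the set where $b=0$. Thus $\rho:=\dot b-\frac\alpha2bh(b)$ satisfies $|\rho|\le|Y-\frac\alpha2H|$ almost everywhere. Consequently,

$$\|\rho\|_1\le C\big(\alpha^2\|H\|_1+J\big).\tag{27}$$

Now introduce the Lipschitz function

$$\Pi(b)=-\int_0^b\operatorname{sgn}h(x)\,dx.$$

Changing variables along $b(t)$ gives

$$\Pi(b(T))-\Pi(b(0))=-\int_0^T\operatorname{sgn}h(b)\,\dot b\,dt\le-\frac\alpha2\|H\|_1+\|\rho\|_1.$$

With Eq. (27) and $\alpha$ small, we arrive at the central inequality

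$$\Pi(b(T))+\frac\alpha4\|H\|_1\le\Pi(b(0))+CJ.\tag{28}$$

Since $|\Pi(b)|\le b\le C$, we have $\alpha\|H\|_1\le C$ for every $T$. Equation (27) then proves Eq. (16). Also $|K\hat R-b|\le|w|$, so Eq. (25) completes part (i).

By Eq. (26), the functions $H$, $w$, $Y$ and hence $\dot b$ are integrable on $(0,\infty)$. Therefore $b(t)$ converges. Its limit is a zero of $bh(b)$ because $H$ is integrable.

Since $w$ is integrable and $\dot w$ is bounded, $w\to0$. By Eq. (A3) below, $a^\circ-P\to0$ for each $\zeta$, and dominated convergence in Eq. (23) gives $E\to0$. Together with Eq. (19), this proves part (ii).

### C. Stability

We first show that $J\to0$ as the initial condition approaches a steady state $b_*$. By continuity, $w(0)\to0$ and $H(0)\to0$.

For fixed $t$, $\varepsilon(t)$ is the integral of $e^{i[t+\theta(t)]}$ against the difference of two initial flame states, namely $f_0$ and $g(\omega)\mathcal P(\theta;P(\omega,0))$. By Gronwall's inequality, this integrand is Lipschitz in $(\theta(0),\omega)$ with constant at most $Ce^{Ct}$. Both states tend weakly to the steady flame state, so $\varepsilon(t)\to0$. Equation (24) and dominated convergence give $J\to0$.

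Suppose that $h$ has the sign of $b_*-b$ near $b_*$. There $\Pi(b)=\Pi(b_*)+|b-b_*|$. As long as $b$ remains in this neighborhood, Eq. (28) reads

$$|b(T)-b_*|+\frac\alpha4\|H\|_1\le|b(0)-b_*|+CJ.$$

For sufficiently close initial conditions, $b$ therefore never leaves the neighborhood, and part (ii) forces $b_\infty=b_*$. Equation (26) shows that $\int_0^\infty|w|\,dt$ tends to zero with the initial distance. Since $|\dot w|\le C$, so does $\sup|w|$. This proves asymptotic stability.

Otherwise, $h$ has the sign of $b-b_*$ on one side of $b_*$. Choose $b_0$ on that side, arbitrarily close to $b_*$, and take

$$U(0)=b_0,\qquad \dot U(0)=i\sigma(b_0)b_0,\qquad f_0=g(\omega)\,\mathcal P\big(\theta;p(\omega-\nu(b_0),b_0)\big).$$

Then $w(0)=0$ and $\varepsilon\equiv0$, so $J\le C\alpha|b_0-b_*|$. Since $\Pi(b_0)=\Pi(b_*)-|b_0-b_*|$, Eq. (28) gives

$$\Pi(b_\infty)\le\Pi(b_*)-(1-C\alpha)|b_0-b_*|<\Pi(b_*).$$

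Hence $b_\infty\ne b_*$, which completes the proof of Theorem 1.

## IV. RESULTS AND DISCUSSION

Theorem 1 excludes sustained amplitude modulation, intermittency and chaos for the solutions that it covers. It also locates the basins of attraction. Let $b_*$ be stable and the only steady state in an interval $(b_-,b_+)$. Inside this interval, Eq. (16) shows that $(b-b_*)_+$ and $(b_*-b)_+$ can each increase by at most $C(\alpha+m)$ in total. If $b(0)$ and $b_*$ are farther than this from both ends, the solution converges to $b_*$.

Stability can be read from the bifurcation diagram. At a zero of $h$, Eq. (15) gives $\partial_Kh=1/K+O(\alpha)>0$. The limit cycles thus lie on curves $K=\mathcal K(b)$ with $\mathcal K'=-\partial_bh/\partial_Kh$. By part (iii), **a limit cycle is asymptotically stable where $\mathcal K'>0$ and unstable where $\mathcal K'<0$.** This holds at finite $\alpha\le\alpha_0$, and arbitrarily close to a fold.

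To identify the type of transition, we let $\alpha\to0$ with $g$ fixed and $g(0)>0$. We take $\Lambda$ large enough to include the part of the diagram under discussion. By Eqs. (12), (13) and (15), $h$ and $\partial_{b^2}h$ converge uniformly on bounded sets to $K\Gamma-1$ and $K\partial_{b^2}\Gamma$, where

$$\Gamma(b)=2\int_0^1g_e(bx)\sqrt{1-x^2}\,dx,\qquad g_e(\omega)=\tfrac12\big[g(\omega)+g(-\omega)\big].\tag{29}$$

The limiting diagram $K=1/\Gamma(b)$ is Kuramoto's self-consistency curve [20] for the part of the spectrum that is even about the acoustic frequency. We have

$$\Gamma(b)=\frac\pi2g(0)+\frac{\pi}{16}g''(0)b^2+o(b^2),\qquad \Gamma'(b)=2\int_0^1x\,g_e'(bx)\sqrt{1-x^2}\,dx,\tag{30}$$

and $0<\Gamma(b)\le1/b$. The onset is at $K_c=2/[\pi g(0)]+O(\alpha)$. For sufficiently small $\alpha$, the following hold.

1. **Continuous transition.** If $g''(0)<0$ and $\Gamma'<0$ for all $b>0$, then $h$ decreases throughout the range $b\le2\Lambda$ that contains all steady states. Every solution decays for $K<K_c$. For $K>K_c$ there is exactly one limit cycle, and it is stable. By Eq. (30), this case occurs whenever $g''(0)<0$ and $g_e$ is nonincreasing for $\omega>0$.

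2. **Abrupt transition.** If $g''(0)>0$, the branch born at $K_c$ is subcritical and unstable. It turns forward at a finite amplitude, which gives a jump and hysteresis.

3. **Secondary transition.** If $g''(0)<0$ but $\Gamma'>0$ at some amplitude, the branch is born stable, turns back, and later turns forward again. By Eq. (30), this requires $g_e$ to have a peak away from the acoustic frequency.

For a Lorentzian mixture these criteria are algebraic:

$$\Gamma(b)=\sum_k\frac{c_k}{b^2}\Big[\operatorname{Re}\sqrt{b^2-(\omega_k+i\gamma_k)^2}-\gamma_k\Big],\qquad g''(0)=\frac2\pi\sum_k\frac{c_k\gamma_k(3\omega_k^2-\gamma_k^2)}{(\omega_k^2+\gamma_k^2)^3}.\tag{31}$$

Substituting the annular-combustor parameters of Ref. [3] gives $g''(0)\approx-1.2$, $\Gamma(0)\approx0.44$, $\Gamma(0.7)\approx0.41$ and $\Gamma(1.1)\approx0.48$. This is case 3, the type of transition observed in that combustor.

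For the dump-combustor parameters, $3\omega_k^2>\gamma_k^2$ for all three components, so the transition is abrupt at sufficiently weak damping. The continuous transition computed in Ref. [3] must therefore belong to a damping outside this limit. Its onset at $K=0.998$, compared with $2/[\pi g(0)]\approx1.56$, points the same way. The type of transition thus depends on the damping as well as on the spectrum.

For Lorentzian mixtures, Eq. (18) reads $\alpha K\sum_kc_k/\gamma_k^2<4/3$. It holds for $\alpha K<0.044$ with the dump-combustor spectrum and for $\alpha K<0.065$ with the annular one. We have not evaluated $\alpha_0$ for the second-order equation, and we do not claim that Theorem 1 covers the damping used for the figures of Ref. [3]. Equation (14) remains exact there.

## V. CONCLUSION

For weak damping, we have reduced the continuum mean-field thermoacoustic model to one scalar equation, for any smooth spectrum and without assuming the OA form of the phase distribution. The equation has exactly the steady states of the model, gives their nonlinear stability, and holds with a residual whose integral over all time is small. All solutions in the stated class converge. The even part of the spectrum about the acoustic frequency decides whether the transition is continuous, abrupt or secondary.

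Some restriction on the damping is unavoidable, as Appendix C shows for the first-order model. The best constant in Eq. (18), an explicit threshold for the second-order model, and the effect of a finite number of oscillators remain open.

## DATA AVAILABILITY STATEMENT

No experiments or simulations were performed. The numbers in Sec. IV follow by substituting the parameters published in Ref. [3] into the formulas above.

## APPENDIX A: RESPONSE OF THE FLAME

### 1. Loss of memory of the initial phases

The difference $\psi=a_\xi-a^\circ$ satisfies

$$\dot\psi=\big[i(1+\zeta)-\tfrac12\bar U(a_\xi+a^\circ)\big]\psi.$$

Hence $e^{-i\zeta t}\psi$ is bounded and holomorphic in the upper half-plane, and its boundary values have modulus at most 2. A bounded holomorphic function is bounded by the essential supremum of its boundary values, so $|\psi|\le2e^{-yt}$. This parallels the exponential closeness of Weyl functions in spectral theory [22].

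For $t>0$, let $I(y)=\int g_\xi(\omega)\psi(\omega+iy,t)\,d\omega$. Integration by parts gives $|I''(y)|\le2\|g_\xi''\|_{L^1}e^{-yt}$, and both $I$ and $I'$ vanish as $y\to\infty$. Thus

$$|I(0)|=\Big|\int_0^\infty yI''(y)\,dy\Big|\le\frac{2\|g_\xi''\|_{L^1}}{t^2}.$$

Averaging over $\xi$, and noting that $|\varepsilon|\le2$, proves the first bound in Eq. (24).

### 2. Lag behind the steady response

We give the disc the hyperbolic length element $|da|/(1-|a|^2)$, which is preserved by the flow at real frequency [18,23]. A tangent vector $e$ to the flow of Eq. (4) satisfies $\dot e=[i(1+\zeta)-\bar Ua]e$. With Eq. (7),

$$\frac d{dt}\log\frac{|e|}{1-|a|^2}=-y\,\frac{1+|a|^2}{1-|a|^2}\le-y.$$

Thus the flow contracts hyperbolic distances at rate at least $y$, whatever the forcing.

From now on, $s=s(\zeta-\nu(b),b)$. Equations (11) and (20) give

$$\dot P=i\sigma P+Q,\qquad sQ=-i\dot\nu P+\tfrac12(Y-P^2\bar Y).\tag{A1}$$

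The right-hand side of Eq. (4), evaluated at $P$, is $i\sigma P+\frac12(w-P^2\bar w)$. Hence $P$ solves Eq. (4) up to the defect $Q-\frac12(w-P^2\bar w)$. By Eqs. (10) and (11), the hyperbolic length of this defect is at most

$$\frac{|Y|+|\dot\nu|+|w|\operatorname{Re}s}{2y}.\tag{A2}$$

By the triangle inequality, the hyperbolic distance $\ell$ between $a^\circ$ and $P$ has upper right derivative at most $-y\ell$ plus the quantity (A2). Also $\ell(0)=0$, and $\ell$ dominates the Euclidean distance. Since $\operatorname{Re}s\le y+b\le C$, the difference $d=a^\circ-P$ satisfies

$$|d(\zeta,t)|\le\frac Cy\int_0^te^{-y(t-\tau)}\big(|w|+|Y|\big)\,d\tau.\tag{A3}$$

Writing $\|\cdot\|$ for either $\|\cdot\|_1$ or $\|\cdot\|_\infty$, we obtain

$$\|d\|\le Cy^{-2}\big(\|w\|+\|Y\|\big).\tag{A4}$$

Integration against $|\mu|$ proves the second bound in Eq. (24).

## APPENDIX B: DAMPING OF THE COUNTER-ROTATING COMPONENT

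### 1. The part of the response that is linear in $w$

Subtracting Eq. (A1) from Eq. (4) gives

$$\dot d=(i\sigma-s)d+\tfrac12(w-P^2\bar w)-Q-\bar wPd-\tfrac12\bar Ud^2.$$

We write

$$d=Aw+B\bar w+d_2,\qquad A=\frac1{2(s-2i\sigma)},\qquad B=-\frac{P^2}{2(s+2i\sigma)}.$$

By Eq. (20), the term $\frac12(w-P^2\bar w)$ cancels, leaving $\dot d_2=(i\sigma-s)d_2+\mathcal N$ with

$$\mathcal N=-Q-\bar wPd-\tfrac12\bar Ud^2-\dot Aw+AY-(\dot B-2i\sigma B)\bar w+B\bar Y.$$

We have $s\dot s=\operatorname{Re}(\bar vY)+(\zeta-\nu)\dot\nu$ and $|\zeta-\nu|\le|s|+b$. Using $\operatorname{Re}s\ge y$ and $y\le1$, we find

$$|A|,|B|\le\frac1{2y},\qquad |Q|,|\dot s|\le\frac{C|Y|}y,\qquad |\dot A|,\ |\dot B-2i\sigma B|\le\frac{C|Y|}{y^3}.\tag{B1}$$

Consequently,

$$|\mathcal N|\le C\big(y^{-1}|Y|+y^{-3}|w||Y|+|w||d|+|d|^2\big).$$

Put $\delta=\|w\|_\infty+\|Y\|_\infty$. Equation (A4) gives $\|d\|_\infty\le C\delta y^{-2}$. Since $|d_2(0)|\le|w(0)|/y$ and $d_2$ is damped at rate at least $y$,

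$$\|d_2\|\le Cy^{-2}\big(|w(0)|+\|Y\|\big)+C\delta y^{-5}\big(\|w\|+\|Y\|\big).$$

Equations (A4) and (B1) also give directly $\|d_2\|\le Cy^{-2}(\|w\|+\|Y\|)$. We combine the two bounds using $\min\{y^{-2},\delta y^{-5}\}\le\delta^{1/3}y^{-3}$, and integrate against $|\mu|$. Since $M_3\le\Lambda$ and $\delta\le C$, the result is

$$E=\mathcal Aw+\mathcal B\bar w+E_2+\varepsilon,\qquad \|E_2\|\le C\big(|w(0)|+\|Y\|+\delta^{1/3}\|w\|\big),\tag{B2}$$

where $\mathcal A$, $\mathcal B$ and $E_2$ are the $\mu$-integrals of $A$, $B$ and $d_2$. By Eq. (B1), $\mathcal A$ and $\mathcal B$ are bounded and $|\dot{\mathcal B}-2i\sigma\mathcal B|\le C|Y|$.

Although $\mu$ is complex, we have

$$\operatorname{Re}\mathcal A\ge0.\tag{B3}$$

Indeed, for $x>0$ the function $1/[2(s-2i\sigma+x)]$ of $\zeta$ is bounded and holomorphic, with positive real part. Its $\mu$-integral has nonnegative real part by Eq. (8), because $g\ge0$. Letting $x\to0$, with dominating function $1/(2y)$, proves Eq. (B3).

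### 2. Removal of the nonresonant terms

Equations (20), (21) and (B2) give

$$\dot w+(i\sigma+\Theta)w=-\frac\alpha2H-\frac{\alpha K}{2\sigma}\mathcal B\bar w+\alpha\,O\big(|Y|+|E_2|+|\varepsilon|\big),$$

where $\Theta=\frac\alpha2(1+i\kappa+K\mathcal A/\sigma)$. We have $|\Theta|\le C\alpha$, and Eq. (B3) gives $\operatorname{Re}\Theta\ge\alpha/2$.

The first two forcing terms rotate at frequencies $\sigma$ and $3\sigma$. More precisely,

$$\dot H=i\sigma H+O(|Y|),\qquad \frac d{dt}(\mathcal B\bar w)=3i\sigma\mathcal B\bar w+O(|Y|).$$

We remove them by the usual near-identity transformation,

$$\tilde w=w-\frac{i\alpha}{4\sigma}H-\frac{i\alpha K}{8\sigma^2}\mathcal B\bar w .$$

Then $|\tilde w-w|\le C\alpha(|H|+|w|)$, and

$$\big|\dot{\tilde w}+(i\sigma+\Theta)\tilde w\big|\le C\alpha F,\qquad F=\alpha|H|+\alpha|w|+|Y|+|E_2|+|\varepsilon|.$$

It follows that

$$|\tilde w(t)|\le e^{-\alpha t/2}|\tilde w(0)|+C\alpha\int_0^te^{-\alpha(t-\tau)/2}F(\tau)\,d\tau.\tag{B4}$$

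We first take the supremum in Eq. (B4). The contribution of $\varepsilon$ is at most $C\alpha\|\varepsilon\|_1\le C\alpha$. Using Eq. (B2) and $|Y|\le C\alpha$, we get

$$\delta\le C(\alpha+m)+C\delta^{4/3}.$$

The quantity $\delta$ is continuous in $T$ and is at most $C(\alpha+m)$ at $T=0$. For small $\alpha_0$ and $m_0$, it therefore remains below $2C(\alpha+m)$ for all $T$. This is the first bound in Eq. (25).

We next integrate Eq. (B4) in time and use Eq. (B2) again:

$$\|w\|_1\le C\big(J/\alpha+\alpha\|H\|_1+\|Y\|_1\big)+C\big(\alpha+\delta^{1/3}\big)\|w\|_1.$$

For small $\alpha_0$ and $m_0$, the last term can be absorbed on the left. This proves the second bound in Eq. (25).

## APPENDIX C: THE FIRST-ORDER ENVELOPE EQUATION

### 1. Proof of Theorem 2

Equation (17) reads $\dot U=iU+\frac\alpha2(KZ-U)$, so $b=|U|\le\max\{b(0),K\}$. We put $v=U$ and $w=0$.

By Eq. (13), the equation for $\nu$ is a contraction with constant $\chi$, and $|d\nu/db|\le\chi/(1-\chi)$. Direct substitution gives

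$$Y:=\dot U-i\sigma U=\frac\alpha2(H+KE).$$

The quantity (A2) is now at most $|Y|/[2y(1-\chi)]$, for every $y>0$. The argument of Appendix A therefore yields

$$\|E\|_1\le\frac{M_2}{2(1-\chi)}\|Y\|_1+\|\varepsilon\|_1.$$

For $D=\|Y-\frac\alpha2H\|_1$, this gives

$$D\le\frac\chi{1-\chi}\Big(D+\frac\alpha2\|H\|_1\Big)+\frac{\alpha K}2\|\varepsilon\|_1.$$

Since $\chi<1/3$,

$$\|\rho\|_1\le D\le\frac{\chi}{1-2\chi}\,\frac\alpha2\|H\|_1+\alpha K\|\varepsilon\|_1.\tag{C1}$$

In place of Eq. (28), we obtain

$$\Pi(b(T))+\frac{1-3\chi}{1-2\chi}\,\frac\alpha2\|H\|_1\le\Pi(b(0))+\alpha K\|\varepsilon\|_1.\tag{C2}$$

Equations (C1) and (C2), with $\|\varepsilon\|_1\le4\sqrt\Lambda$, give the stated bound on $\rho$. They also show that $H$ and $Y$ are integrable. Convergence and stability then follow as in Secs. III B and III C, with Eq. (C2) replacing Eq. (28).

### 2. Failure of convergence at larger damping

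Let $g$ be the equal mixture of two Lorentzians of half-width $\gamma$ centered at $\pm10\gamma$. Take $\alpha=20\gamma$ and $K=10\gamma$, so that $\alpha KM_2=200$.

Consider OA initial data with a real constant $a_\xi$ and real $W(0)$. Then $u=KW$ stays real, and $q=e^{-it}a(10\gamma+i\gamma,t)$ satisfies

$$\dot q=(10i-1)\gamma q+\tfrac12u(1-q^2),\qquad \dot u=10\gamma\,(K\operatorname{Re}q-u).$$

If $|u|\to b>0$, then $q$ tends to its steady value, and we must have $K\Gamma(b)=1$. This is impossible, as the following three cases show.

- For $b\le5\gamma$, we have $g\le1/(26\pi\gamma)$ on $[-b,b]$, so $\Gamma\le1/(52\gamma)$.
- For $5\gamma\le b\le10\gamma$, the mass of $[-b,b]$ is below $1/2$, so $\Gamma<1/(2b)\le1/K$.
- For $b\ge10\gamma$, we have $\Gamma<1/b\le1/K$.

If $u\to0$, then $q\to0$ as well. The eigenvalues at the origin are $\gamma\lambda$, where

$$\lambda^3+12\lambda^2+71\lambda+960=0.$$

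Since $12\cdot71<960$, the Routh–Hurwitz criterion gives one negative root and two roots with positive real part. The stable manifold of the origin is therefore one-dimensional. For almost all initial data in our two-parameter family, $\hat R(t)$ has no limit.

Since $\gamma$ is arbitrary, this happens at every value of $\alpha$. The damping must thus be small relative to the spectrum and the coupling, as Eq. (18) requires.

## REFERENCES

1. R. I. Sujith and S. A. Pawar, *Thermoacoustic Instability: A Complex Systems Perspective* (Springer, 2021).
2. T. C. Lieuwen, J. Propul. Power **18**, 61 (2002).
3. R. K. Nakade, S. Singh, J. M. Dhadphale, and R. I. Sujith, "A reduced-order mean-field synchronization model for thermoacoustic systems," arXiv:2502.13419 (2025).
4. A. K. Dutta, G. Ramachandran, and S. Chaudhuri, Phys. Rev. E **99**, 032215 (2019).
5. S. Singh *et al.*, "Mean-field synchronization model of turbulent thermoacoustic transitions," arXiv:2208.11550 (2022).
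6. S. Singh, A. K. Dutta, J. M. Dhadphale, A. Roy, R. I. Sujith, and S. Chaudhuri, Chaos **33**, 043104 (2023).
7. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
8. P. S. Skardal, Phys. Rev. E **98**, 022207 (2018).
9. A. Campa, Chaos **32**, 083104 (2022).
10. R. Gast, S. Takasu, H. Schmidt, and A. Kennedy, "A multi-ensemble mean-field reduction method for networks of globally coupled phase oscillators with arbitrary parameter distributions," arXiv:2607.09516 (2026).
11. M. M. Abdulrehem and E. Ott, Chaos **19**, 013129 (2009).
12. D. J. Schwab, G. G. Plunk, and P. Mehta, "Kuramoto model with coupling through an external medium," arXiv:1112.2802 (2011).
13. P. C. Bressloff, "Kuramoto model with stochastic resetting and coupling through an external medium," arXiv:2411.15534 (2024).
14. E. Ott and T. M. Antonsen, Chaos **19**, 023117 (2009).
15. H. Dietert and B. Fernandez, "The mathematics of asymptotic stability in the Kuramoto model," arXiv:1801.01309 (2018).
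16. H. Dietert, B. Fernandez, and D. Gérard-Varet, Commun. Pure Appl. Math. **71**, 953 (2018).
17. J. Morales and D. Poyato, "On the trend to global equilibrium for Kuramoto oscillators," Ann. Inst. H. Poincaré C **40**, 631 (2023).
18. S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).
19. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Sec. 3.1.
20. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
21. O. E. Omel'chenko and M. Wolfrum, Phys. Rev. Lett. **109**, 164101 (2012).
22. F. Gesztesy and B. Simon, Commun. Math. Phys. **211**, 273 (2000).
23. B. Chen, J. R. Engelbrecht, and R. Mirollo, J. Phys. A **50**, 355101 (2017).
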